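\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\MALG}{\mathrm{MALG}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\res}{\upharpoonright}

\begin{document}
\title{A greedy proof of the Seward--Tucker-Drob theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seward and Tucker-Drob proved that every free Borel action of a countably infinite group $G$ has an equivariant Borel map into a free subshift of $2^G$. They also showed that the underlying coloring can be prescribed off a syndetic set, that there is a Cantor family of such maps whose images have disjoint closures, and that the generic equivariant map takes values in the free part. We give a short, self-contained proof of all of these statements from two elementary lemmas. The first destroys a given period by greedy recoloring. It needs neither the recognizable markers of the original proof nor the Lov\'asz Local Lemma of Bernshteyn's later proof. The second stores one bit in the heights of the local maxima of a counting function.
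\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a countably infinite group and $2=\{0,1\}$. The {\bf $2$-shift} is the compact space $2^G$ with the action $(g\cdot \xi)(h)=\xi(g^{-1}h)$. Its {\bf free part} $\Free(2^G)$ consists of the points fixed by no element of $G$ other than $1_G$.

Suppose that $G\acts X$ is a Borel action on a standard Borel space. Each coloring $u:X\to 2$ determines an equivariant map
\[
\wh u:X\to 2^G,\qquad \wh u(x)(g)=u(g^{-1}\cdot x),
\]
and the equivariant Borel maps $X\to 2^G$ are exactly the maps $\wh u$ with $u$ Borel. When $u$ is the indicator function $1_A$ of a set $A$, we write $f_A$ for $\wh u$. A set $M\subseteq X$ is {\bf syndetic} if finitely many of its translates cover $X$. For a Borel probability measure $\mu$ on $X$, we write $\MALG_\mu$ for the space of classes $[A]_\mu$ of Borel sets modulo null sets, with the metric $\mu(A\triangle A')$. Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{ST16}.

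\begin{theorem}[Seward--Tucker-Drob]\label{thm:main}
Every free Borel action $G\acts X$ on a standard Borel space admits an equivariant Borel map $f:X\to 2^G$ such that $\ol{f(X)}\subseteq\Free(2^G)$. Moreover, the following hold.
\begin{enumerate}
\item[\rm (1)] Given a Borel set $Y\subseteq X$ with syndetic complement and a Borel function $\phi:Y\to 2$, one can choose $f$ so that $f(y)(1_G)=\phi(y)$ for every $y\in Y$.
\item[\rm (2)] For such $Y$ and $\phi$ there are maps $f_w$, $w\in 2^\N$, all as in {\rm (1)}, such that the sets $\ol{f_w(X)}$ are pairwise disjoint. The function $(w,x)\mapsto f_w(x)$ is Borel, and it is continuous in $w$ for each $x$.
\item[\rm (3)] If $\mu$ is a quasi-invariant Borel probability measure on $X$, then the classes $[A]_\mu$ of Borel sets $A$ with $f_A(X)\subseteq \Free(2^G)$ form a dense $G_\delta$ subset of $\MALG_\mu$.
\end{enumerate}
\end{theorem}

That $\Free(2^G)$ contains a nonempty closed invariant set at all is a theorem of Gao, Jackson, and Seward \cite{GJS09,GJS16}. The proof in \cite{ST16} builds on their methods. It uses several layers of coding to make a set of markers recognizable from the coloring, and then writes labels next to the markers. Aubrun, Barbieri, and Thomass\'e \cite{ABT19} found a short proof of the Gao--Jackson--Seward theorem using the Lov\'asz Local Lemma, but it does not produce Borel maps. Bernshteyn \cite[\S4]{Be23} then gave a much shorter proof of the first assertion of Theorem \ref{thm:main}. It relies on a continuous version of the Local Lemma, which he establishes by the method of conditional probabilities; see \cite{Be21} for a generalization. His is the simplest earlier proof known to us, and the closest to ours. For part (2) we know of no proof besides the original one.

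The proof below covers the whole theorem. It uses no form of the Local Lemma, and the markers are never decoded. Several of its ingredients are borrowed. Removing one period at a time while keeping a syndetic set uncolored, playing exponentially many patterns against polynomially many conjugates, and looking at local maxima of the number of $1$'s all appear in \cite{ST16}, which follows \cite{GJS16}. Comparing well-separated blocks directly with their translates, without making them recognizable, is Bernshteyn's idea. To our knowledge, two points are new.
\begin{itemize}
\item The blocks can be colored greedily, with no regard for comparisons arranged earlier. A block which spoils an earlier comparison automatically provides a permanent replacement for it (Lemma \ref{lem:period}).
\item To separate two subshifts it is enough to control the \emph{heights} of the local maxima modulo $4$. Their positions do not matter, so no ties have to be broken (Lemma \ref{lem:split}).
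\end{itemize}

In \S\ref{sec:consequences} we recall what the parts of the theorem are used for. Parts (1) and (2) are proved in \S\ref{sec:proof}, and part (3) in \S\ref{sec:generic}.

\section{Consequences of Theorem 1.1}\label{sec:consequences}

These applications come from \cite[\S2]{ST16} and are not needed later. An equivariant map between free actions is a bijection on each orbit. So any Borel structure on the orbits of $\Free(2^G)$, such as a treeing or a proper coloring of a Schreier graph, pulls back to every free Borel action of $G$.

By part (2), it is enough to have the structure on a small set. Indeed, take $X=\Free(2^G)$ and any Borel probability measure on $2^G$. One of the disjoint compact sets $\ol{f_w(X)}$ is null, and every free Borel action maps equivariantly into that set.

Finally, if $\mu$ is invariant, then part (3) gives sets $A$ of arbitrarily small measure with $f_A(X)\subseteq\Free(2^G)$. The resulting factors are free and have two-piece generating partitions of arbitrarily small Shannon entropy.

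\section{Proof of Theorem 1.1}\label{sec:proof}

Fix a free Borel action $G\acts X$ on a standard Borel space.

\subsection{Preliminary Borel combinatorics}

A {\bf window} is a finite symmetric subset of $G$ containing $1_G$. For $F\subseteq G$, a set $Z\subseteq X$ is {\bf $F$-separated} if $z'\notin F\cdot z$ for all distinct $z,z'\in Z$. The first lemma is standard \cite{KST99}.

\begin{lemma}\label{lem:markers}
Let $F\subseteq G$ be finite and let $L\subseteq X$ be Borel. Then $L$ can be partitioned into countably many $F$-separated Borel sets. If $F$ is a window, then there is an $F$-separated Borel set $Z\subseteq L$ with $L\subseteq F\cdot Z$.
\end{lemma}

\begin{proof}
Let $(U_i)_{i\in\N}$ be a base for a compatible Polish topology on $X$. The sets $U_i\setminus \big((F\setminus\{1_G\})\cdot U_i\big)$ are $F$-separated, and they cover $X$ because the action is free. Intersecting them with $L$ and making them disjoint gives a partition $(L_i)_{i\in\N}$ as required. For the second statement take $Z=\bigcup_i Z_i$, where $Z_i=L_i\setminus \big(F\cdot\bigcup_{j<i}Z_j\big)$.
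\end{proof}

\begin{lemma}\label{lem:window}
For every syndetic $M\subseteq X$ there is a constant $C$ such that, for each $k\geq 1$, some window $B$ with $|B|\leq Ck$ satisfies $|M\cap B\cdot x|\geq k$ for all $x\in X$.
\end{lemma}

\begin{proof}
Choose a window $D$ with $X=D\cdot M$, so that every set $D\cdot x$ meets $M$. As $G$ is infinite, there are pairwise disjoint translates $Dg_1,\dots,Dg_k$ with $g_1=1_G$. Let $B$ consist of the elements of these translates and their inverses. By freeness, $B$ works with $C=2|D|$.
\end{proof}

\subsection{Notation}\label{sec:notation}

By a {\bf partial coloring} we always mean a Borel function $\phi:X\setminus M\to 2$, where $M$ is Borel and \emph{syndetic}. The points of $M$ are the {\bf holes} of $\phi$. A {\bf completion} of $\phi$ is a function $u:X\to 2$ extending $\phi$.

Both of the main lemmas use the following setup. We have a partial coloring with set of holes $M$, a window $B$ such that every set $B\cdot x$ meets $M$, and a syndetic $B^4$-separated Borel set $Z$. The points $z\in Z$ are called {\bf markers}, and $B\cdot z$ is the {\bf block} of $z$. For every $x\in X$,
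\begin{equation}\label{eqn:one}
B\cdot x\text{ meets }B\cdot z\text{ iff }z\in B^2\cdot x,\text{ and this holds for at most one marker }z.
\end{equation}
In particular the blocks are disjoint. For each marker $z$ choose a point $r_z\in M\cap B\cdot z$, and put
\[
M'=\{r_z: z\in Z\},\qquad P_z=(M\cap B\cdot z)\setminus\{r_z\}.
\]
The set $M'\subseteq M$ is syndetic, since $Z\subseteq B\cdot M'$. It will be the new set of holes, and $P_z$ is the part of the block which we are free to color.

Each choice made at a marker $z$, here or below, can be described through the bijection $b\mapsto b\cdot z$ as an element of $B$ or a partial function from $B$ to $2$. We always take the first suitable option in a fixed list of these finitely many objects. This keeps all of our sets and colorings Borel.

\subsection{Outline of the construction}

To destroy a period $s$, we must make the coloring look different near $x$ and near $s\cdot x$, within a radius independent of $x$. We visit the markers in turn, and color the block of each marker $z$ so that it differs from the pattern currently seen around $h\cdot z$, for each $h$ in a list of conjugates of $s^{\pm1}$. This handles $x$ when $z=g\cdot x$ is a nearby marker, unless a later block alters the pattern around $gs\cdot x$. In that case the later marker lies close to $gs\cdot x$, and it has in turn compared its own block with a pattern close to $z$. That pattern can no longer change.

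To split a partial coloring into two with disjoint subshifts, we count the $1$'s in each window and raise some local maxima of the count. We will see that \emph{every} local maximum then has the height of one of the raised ones, and these heights are ours to choose modulo $4$. Iterating the two steps along a binary tree gives the maps $f_w$.

\subsection{The construction}

\begin{lemma}\label{lem:period}
Let $\phi$ be a partial coloring and let $s\in G\setminus\{1_G\}$. Then $\phi$ extends to a partial coloring $\phi'$ such that, for every completion $u$ of $\phi'$, no point of $\ol{\wh u(X)}$ is fixed by $s$.
\end{lemma}

\begin{proof}
Let $M$ be the set of holes of $\phi$ and let $C$ be given by Lemma \ref{lem:window}. Fix $n\geq 1$ with $2^n>2(3Cn)^6$, and a window $B$ with $|B|\leq 3Cn$ and $|M\cap B\cdot x|\geq 3n$ for all $x$. The set
\[
H=\{gsg^{-1},\ gs^{-1}g^{-1} : g\in B^6\}
\]
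omits $1_G$ and has fewer than $2^n$ elements. By Lemma \ref{lem:markers}, choose a $B^4$-separated Borel set $Z$ with $X=B^4\cdot Z$, and partition it into $B^2H$-separated Borel sets $Z_0,Z_1,\dots$. Define $M'$ and $P_z$ as in \S\ref{sec:notation}.

Start by extending $\phi$ by zeros to $X\setminus M'$. At stage $i=0,1,\dots$, recolor $P_z$ for each $z\in Z_i$ so that at the end of the stage
\begin{quote}
$(\ast)$ for each $h\in H$ there is $b\in B$ such that $b\cdot z$ and $bh\cdot z$ lie outside $M'$ and have different colors.
\end{quote}
Distinct markers in $Z_i$ do not interfere with one another, since $Z_i$ is $B^2H$-separated. So to see that $(\ast)$ can be achieved, we may consider a single $z$. Fix $h\in H$ and look at the pairs $\{b\cdot z,\,bh\cdot z\}$, indexed by those $b\in B$ with $b\cdot z\in P_z$. By \eqref{eqn:one}, $Bh\cdot z$ contains at most one point of $M'$, so at least $3n-2$ of the pairs avoid $M'$. Each pair meets at most two others, so among these there are $n$ disjoint pairs. Each consists of two distinct points, at least one of them in $P_z$. Hence the proportion of colorings of $P_z$ which make all $n$ pairs monochromatic is $2^{-n}$. As $|H|<2^n$, some coloring of $P_z$ satisfies $(\ast)$.

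Every point is recolored at most once, so the process converges to a partial coloring $\phi':X\setminus M'\to 2$ extending $\phi$. Fix $x\in X$. We claim that for some $g\in B^6$,
\begin{quote}
one of the points $g\cdot x$, $gs\cdot x$ is a marker, and the other one, $y$, is such that $B\cdot y$ meets no block treated at a later stage than that marker.
\end{quote}
Choose $g\in B^4$ such that $z=g\cdot x$ is a marker. If this $g$ fails, then $Bgs\cdot x$ meets the block of a marker $z'$ later than $z$, and $z'=kgs\cdot x$ for some $k\in B^2$. By \eqref{eqn:one}, the only block met by $Bkg\cdot x=Bk\cdot z$ is that of $z$, which is earlier than $z'$. So $kg$ works, and the claim is proved.

With $g$ as in the claim, $y$ is obtained from the marker by applying $gs^{\pm1}g^{-1}\in H$. Thus $(\ast)$ provides $b\in B$ such that $bg\cdot x$ and $bgs\cdot x$ have different colors at the end of that marker's stage, and neither point is recolored afterwards.

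Now let $u$ be a completion of $\phi'$. We have shown that for every $x$ there is $t\in B^7$ with $u(t\cdot x)\neq u(ts\cdot x)$. Since $B^7$ is symmetric, $\wh u(X)$ lies in the set $\{\xi\in 2^G:\xi\res B^7\neq (s\cdot\xi)\res B^7\}$, which is closed and contains no point fixed by $s$.
\end{proof}

Lemma \ref{lem:period} alone gives the first assertion of the theorem and part (1): apply it to each $s\neq 1_G$ in succession, and color the remaining points $0$. The next lemma is needed only for part (2).

\begin{lemma}\label{lem:split}
Every partial coloring $\phi$ extends to two partial colorings $\phi_0,\phi_1$, with the same holes, such that $\ol{\wh{u_0}(X)}\cap\ol{\wh{u_1}(X)}=\varnothing$ whenever $u_0$ is a completion of $\phi_0$ and $u_1$ is a completion of $\phi_1$.
\end{lemma}

\begin{proof}
Let $M$ be the set of holes of $\phi$, and choose a window $B$ with $|M\cap B\cdot x|\geq 5$ for all $x$. For $u:X\to 2$ put $c_u(x)=\sum_{b\in B}u(b\cdot x)$. Call $x$ a {\bf peak} of $u$, of {\bf height} $c_u(x)$, if $c_u(y)\leq c_u(x)$ for all $y\in B^4\cdot x$. Since $c_u$ can increase at most $|B|$ times in a row, every set $B^{4|B|}\cdot x$ contains a peak of $u$.

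Let $v$ be the completion of $\phi$ by zeros. By Lemma \ref{lem:markers} there is a $B^4$-separated Borel set $Z$ of peaks of $v$ such that $B^4\cdot Z$ contains every peak of $v$. Then $Z$ is syndetic; define $M'$ and $P_z$ as in \S\ref{sec:notation}. For $i\in\{0,1\}$, obtain $\phi_i$ from $v\res(X\setminus M')$ by changing between one and four points of each $P_z$ from $0$ to $1$, so that the number of $1$'s in $(B\cdot z)\setminus\{r_z\}$ becomes congruent to $2i$ modulo $4$.

Let $u$ be a completion of $\phi_i$. Then $u\geq v$, with equality outside the blocks, and every marker $z$ satisfies
\[
c_u(z)>c_v(z),\qquad c_u(z)\equiv 2i\text{ or }2i+1 \pmod 4.
\]
We claim that for every peak $x$ of $u$ there is a marker $z$ with $c_u(x)=c_u(z)$.

Suppose first that $B\cdot x$ meets no block. Then $c_v(x)=c_u(x)$, and since $c_v\leq c_u$, the point $x$ is also a peak of $v$. So there is a marker $z\in B^4\cdot x$, and $c_u(z)>c_v(z)\geq c_v(x)=c_u(x)$. This is impossible, as $x$ is a peak of $u$.

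Thus $B\cdot x$ meets a block $B\cdot z$, and by \eqref{eqn:one} it meets no other. Every point of $B\cdot x$ at which $u$ exceeds $v$ therefore lies in $B\cdot z$, so
\[
c_u(x)-c_v(x)\leq c_u(z)-c_v(z).
\]
Also $c_v(x)\leq c_v(z)$, because $z$ is a peak of $v$ and $x\in B^2\cdot z$. Adding gives $c_u(x)\leq c_u(z)$. Equality holds because $x$ is a peak of $u$, and this proves the claim.

It follows that if $u_0,u_1$ are completions of $\phi_0,\phi_1$, then no peak of $u_0$ has the same height as a peak of $u_1$. Put $T=B^{4|B|+5}$ and suppose that $\wh{u_0}(x)\res T=\wh{u_1}(y)\res T$ for some $x,y\in X$; that is, $u_0(t\cdot x)=u_1(t\cdot y)$ for all $t\in T$. Choose $g\in B^{4|B|}$ such that $g\cdot x$ is a peak of $u_0$. As $B^5g\subseteq T$, the point $g\cdot y$ is a peak of $u_1$ of the same height, a contradiction. So $\wh{u_0}(X)$ and $\wh{u_1}(X)$ have no $T$-pattern in common, and their closures are disjoint.
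\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(1) and (2)]
It suffices to prove (2), as it contains (1), and (1) with $Y=\varnothing$ is the first assertion. List $G\setminus\{1_G\}$ as $s_0,s_1,\dots$. We define partial colorings $\phi_\sigma$ for finite binary strings $\sigma$, starting from $\phi_\varnothing=\phi$, so that all those with $|\sigma|=n$ have the same set of holes $M_n$.

Given level $n$, treat the $2^n$ strings $\sigma$ of length $n$ one at a time. Apply Lemma \ref{lem:period} to $\phi_\sigma$ and $s_n$, and then apply Lemma \ref{lem:split} to the result, obtaining $\phi_{\sigma0}$ and $\phi_{\sigma1}$. Each time the set of holes shrinks, extend by zeros all the other colorings in hand (the untreated ones of level $n$ and those already built at level $n+1$), so that they continue to share their holes. This does no harm, since the conclusions of both lemmas pass to extensions. After $2^n$ steps we have level $n+1$.

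For $w\in 2^\N$, let $u_w$ equal $\phi_{w\res n}$ on $X\setminus M_n$ for every $n$, and equal $0$ on $\bigcap_n M_n$. Put $f_w=\wh{u_w}$. Then $u_w$ is a completion of every $\phi_{w\res n}$. Hence $f_w(y)(1_G)=\phi(y)$ for $y\in Y$, and no $s_n$ fixes a point of $\ol{f_w(X)}$. If $w\neq w'$ and $\sigma$ is their longest common initial segment, then one of $u_w,u_{w'}$ completes $\phi_{\sigma0}$ and the other completes $\phi_{\sigma1}$, so $\ol{f_w(X)}\cap\ol{f_{w'}(X)}=\varnothing$.

Finally, $u_w(x)=1$ if and only if $\phi_\sigma(x)=1$ for some initial segment $\sigma$ of $w$, so $(w,x)\mapsto f_w(x)$ is Borel. For fixed $x$, the value $u_w(x)$ depends only on $w\res n$ if $x\notin M_n$, and is always $0$ if $x\in\bigcap_nM_n$. So every coordinate of $f_w(x)$ is continuous in $w$.
\end{proof}

\section{Genericity of maps into the free part}\label{sec:generic}

We deduce (3) from (1) along the lines of \cite[\S4]{ST16}. The argument is shorter here because we only consider free actions.

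\begin{proof}[Proof of Theorem \ref{thm:main}.(3)]
Let $\mathcal F\subseteq\MALG_\mu$ be the set in question. To see that it is dense, fix a Borel set $A$ and $\epsilon>0$. Take a window $D$ with $|D|>1/\epsilon$ and a $D^2$-separated Borel set $Z$ with $X=D^2\cdot Z$. The sets $d\cdot Z$, $d\in D$, are syndetic and pairwise disjoint, so one of them, say $M$, has measure less than $\epsilon$. Part (1), applied to $1_A\res(X\setminus M)$, gives a Borel set $A'$ with $[A']_\mu\in\mathcal F$ and $A\triangle A'\subseteq M$.

Next we check that $[A]_\mu\in\mathcal F$ if and only if the invariant Borel set
\[
N_A=\{x\in X: f_A(x)\notin\Free(2^G)\}
\]
is null. By quasi-invariance, changing $A$ on a null set changes $f_A$ only on a null set, which gives one direction. Conversely, suppose that $N_A$ is null, and use the first assertion of the theorem to fix a Borel set $A_0$ with $f_{A_0}(X)\subseteq\Free(2^G)$. Then $A'=(A\setminus N_A)\cup(A_0\cap N_A)$ represents $[A]_\mu$ and satisfies $f_{A'}(X)\subseteq\Free(2^G)$.

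For $s\in G$ and finite $T\subseteq G$, put
\[
E(A,s,T)=\{x\in X: 1_A(t\cdot x)=1_A(ts\cdot x)\text{ for all }t\in T\}.
\]
This is a finite Boolean combination of translates of $A$. Boolean operations are continuous on $\MALG_\mu$, and so are translations, by quasi-invariance. Hence $\mu(E(A,s,T))$ is a continuous function of $[A]_\mu$. As $T$ increases to $G$, the sets $E(A,s,T)$ decrease to $\{x: s\cdot f_A(x)=f_A(x)\}$. Therefore
\[
\mathcal F=\bigcap_{s\neq 1_G}\ \bigcap_{k\geq1}\ \bigcup_{T\text{ finite}}\big\{[A]_\mu:\mu(E(A,s,T))<1/k\big\},
\]
which is $G_\delta$.
\end{proof}

\end{document}
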